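\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G_\mu}
\newcommand{\KK}{\mathbb K_\mu}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hardy potential and gradient absorption]{Elliptic equations with Hardy potential and gradient absorption: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

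\begin{abstract}
Consider the equation $-\Delta u-\mu\delta^{-2}u+g(|\nabla u|)=0$ in a bounded $C^2$ domain, where $\delta$ is the distance to the boundary and $0<\mu\le\frac14$. Gkikas and Nguyen proved that, for subcritical $g$, every finite positive measure is the boundary trace of a nonnegative solution, and that this solution is unique under two further conditions on $g$. We derive both results from one linear estimate for the positive part of a function. Existence takes a single application of Schauder's theorem, with no approximation of the domain, the nonlinearity or the datum. Uniqueness needs neither the regularity of solutions nor the strong maximum principle, and it extends to all convex $g$ satisfying the subcritical integral condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{BP}
\left\{\begin{aligned}
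-L_\mu u+g(|\nabla u|)&=0\quad\text{in }\Omega,\\
\tr(u)&=\nu,
\end{aligned}\right.
\qquad\qquad L_\mu:=\Delta+\frac{\mu}{\delta^2}.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge3$, is a bounded domain of class $C^2$, $\delta(x):=\dist(x,\partial\Omega)$, and $\nu$ is a finite positive measure on $\partial\Omega$.

For $\mu=0$, Nguyen and V\'eron \cite{NgVe} solved \eqref{BP} under an integral condition on $g$, and uniqueness in the subcritical case was treated by Nguyen in \cite[Appendix A]{MaNg2}.

For $\mu>0$, the linear theory is due to Filippas, Moschini and Tertikas \cite{FMT}, Marcus and Nguyen \cite{MaNg}, Gkikas and V\'eron \cite{GkV}, and Gkikas and Nguyen \cite{GkNg}. On this basis, Gkikas and Nguyen established existence and uniqueness for \eqref{BP} in \cite[Theorems B and D]{GN}. Later work covers nonlinearities $g(u,|\nabla u|)$ \cite{GN2} and source terms with potentials singular on a submanifold \cite{GkP,GN3}. Our purpose is to give a simpler proof of these two theorems of \cite{GN}. We start from the same earlier linear theory and use no result proved in \cite{GN}. The parts of that paper on isolated and removable singularities are not considered here.

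\medskip
\textbf{Our standing hypotheses are those of \cite{GN}:} the function $g:\R_+\to\R_+$ is continuous and nondecreasing, $g(0)=0$, $\mu\in(0,\frac14]$, and
\[
\lambda_\mu:=\inf_{\varphi\in H_0^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega(|\nabla\varphi|^2-\mu\delta^{-2}\varphi^2)\,dx}{\int_\Omega\varphi^2\,dx}>0 .
\]

Set
\[
\alpha:=\frac12+\sqrt{\frac14-\mu}\in\Big[\frac12,1\Big),\qquad
q_\mu:=\frac{N+\alpha}{N+\alpha-1},\qquad dm:=\delta^\alpha dx .
\]
We write $\MM(\partial\Omega)$ for the finite Radon measures on $\partial\Omega$, with $\|\nu\|:=|\nu|(\partial\Omega)$, and $\MM(\Omega,\delta^\alpha)$ for the Radon measures on $\Omega$ with $\|\tau\|:=\int_\Omega\delta^\alpha d|\tau|<\infty$. A superscript $+$ marks the positive cone, and $f\in L^1(m)$ is identified with $f\,dx\in\MM(\Omega,\delta^\alpha)$. The Green kernel $G_\mu$ and the Martin kernel $K_\mu$ of $-L_\mu$ act on these spaces by
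\[
\GG[\tau](x):=\int_\Omega G_\mu(x,y)\,d\tau(y),\qquad
\KK[\nu](x):=\int_{\partial\Omega}K_\mu(x,z)\,d\nu(z).
\]
The test functions are the elements of
\[
\mathbf X_\mu(\Omega):=\{\zeta\in H^1_{\loc}(\Omega):\ \delta^{-\alpha}\zeta\in H^1(\Omega,\delta^{2\alpha}),\ \delta^{-\alpha}L_\mu\zeta\in L^\infty(\Omega)\}.
\]

\begin{definition}
By a \emph{weak solution} of \eqref{BP} we mean a function $u\in W^{1,1}_{\loc}(\Omega)$ such that $u,\,g(|\nabla u|)\in L^1(m)$ and
\[
-\int_\Omega uL_\mu\zeta\,dx+\int_\Omega g(|\nabla u|)\zeta\,dx
=-\int_\Omega\KK[\nu]L_\mu\zeta\,dx\qquad\forall\zeta\in\mathbf X_\mu(\Omega).
\]
\end{definition}

The whole argument rests on one linear inequality. It is stated in the norm of the weak Lebesgue space $L^{q_\mu}_w(m)$,
\[
\|F\|_*:=\sup\Big\{m(E)^{-\frac1{N+\alpha}}\int_E|F|\,dm:\ E\subset\Omega\text{ Borel},\ m(E)>0\Big\}.
\]

\medskip
\noindent\textbf{Proposition A.} {\it (Positive part) Let $f\in L^1(m)$ and $\nu\in\MM(\partial\Omega)$ have arbitrary sign, and let $v=\GG[f]+\KK[\nu]$. Then $v\in W^{1,1}_{\loc}(\Omega)$ and
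\begin{equation}\label{key}
\|v_+\|_*+\|\nabla v_+\|_*\le C\Big(\int_{\{v>0\}}f_+\,dm+\|\nu_+\|\Big),
\end{equation}
where $C=C(N,\mu,\Omega)$.}
\medskip

The closest earlier statement is \cite[Lemma 4.5]{GN}, an $L^q$ gradient bound, $q<q_\mu$, for nonnegative subsolutions with zero trace. From its proof we borrow the idea of subtracting a subsolution from a majorant and estimating the Riesz measure of the difference. Related bounds on $\Delta v_+$ are due to Brezis and Ponce \cite{BP}. What we exploit is that \eqref{key} allows a boundary datum and does not involve $f_-$, so that it yields existence as well as uniqueness.

\medskip
\noindent\textbf{Theorem B.} {\it (Existence) Suppose that
\begin{equation}\label{g1}\tag{g$_1$}
\int_1^\infty g(s)s^{-1-q_\mu}\,ds<\infty .
\end{equation}
Then to each $\nu\in\MM^+(\partial\Omega)$ there corresponds a nonnegative weak solution $u$ of \eqref{BP}, and
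\begin{equation}\label{uGK}
u+\GG[g(|\nabla u|)]=\KK[\nu].
\end{equation}}

This is \cite[Theorem B]{GN}. The proof given there has three stages: a fixed point argument for bounded $g$ in a subdomain, a limit along an exhaustion of $\Omega$, and a limit along truncations of $g$. We apply Schauder's theorem directly to the map
\[
f\longmapsto g\big(|\nabla(\KK[\nu]-\GG[f])_+|\big).
\]
By \eqref{key}, it sends the entire positive cone of $L^1(m)$ into a bounded, uniformly integrable set. Cutting off the unknown inside a fixed point map is a classical device; for weak solutions of equations without gradient terms, see Montenegro and Ponce \cite{MP}. The passage from \eqref{g1} to uniform integrability is the usual one, as in \cite{NgVe,GN}.

\medskip
\noindent\textbf{Theorem C.} {\it (Monotonicity) Suppose that there is a nondecreasing function $\ell:\R_+\to\R_+$ such that
\begin{equation}\label{g2p}\tag{g$_2'$}
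g(t)-g(s)\le\ell(t)(t-s)\quad\text{for }0\le s\le t,\qquad
\int_1^\infty\ell(s)s^{-q_\mu}\,ds<\infty,
\end{equation}
and that
\begin{equation}\label{g3}\tag{g$_3$}
g(\eps t)\le\eps g(t)\quad\text{for }t>0,\ 0<\eps\le1 .
\end{equation}
Let $u_1,u_2$ be nonnegative weak solutions of \eqref{BP} with data $\nu_1,\nu_2\in\MM^+(\partial\Omega)$. Then $\nu_1\le\nu_2$ implies $u_1\le u_2$. In particular, \eqref{BP} has exactly one nonnegative weak solution for each $\nu\in\MM^+(\partial\Omega)$.}
\medskip

This contains \cite[Theorem D]{GN}, whose hypotheses are \eqref{g3} and
\begin{equation}\label{g2}\tag{g$_2$}
|g(t)-g(s)|\le C_0(t^{q-1}+s^{q-1})|t-s|\quad\text{for all }s,t\ge0\text{ and some }q\in(1,q_\mu).
\end{equation}
Indeed, \eqref{g2} gives \eqref{g2p} with $\ell(t)=2C_0t^{q-1}$. Theorem C also covers every convex $g$ satisfying \eqref{g1}; see Remark \ref{convex}.

As in \cite{GN}, we bound the gradient of $(\eps u_1-u_2)_+$ by a small multiple of itself. In that paper the small factor comes from confining the set $\{\eps u_1>u_2\}$ to a thin boundary strip, and the interior is handled by a bootstrap to $C^2$ regularity and the strong maximum principle. We instead let $\eps$ decrease to the largest value for which $\eps u_1\le u_2$, in the spirit of the proof of the weak maximum principle in \cite[Theorem 8.1]{GT}. Since $g$ is monotone, only the part of $\{\eps u_1>u_2\}$ where $\eps|\nabla u_1|<|\nabla u_2|$ contributes to \eqref{key}, and the measure of this part tends to zero for any two Sobolev functions.

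Section 2 lists the known linear facts on which we rely. Section 3 contains the proof of Proposition A. There a pointwise bound and the Cauchy--Schwarz inequality take the place of the level set computations of \cite[Section 3]{GN}, for the one weight that is needed. Theorems B and C are proved in Section 4.

\medskip
\noindent\textbf{Notation.} The letters $c,C$ stand for positive constants depending only on $N,\mu,\Omega$, and $a\approx b$ means $cb\le a\le Cb$. We write $v_+=\max\{v,0\}$, $\chi_E$ for the indicator of $E$, and $|E|$ for its Lebesgue measure. Relations between measurable functions are understood almost everywhere. Taking $E=\Omega$ and $E=\{|F|>s\}$ in the definition of $\|F\|_*$ gives
\begin{equation}\label{weak}
\int_\Omega|F|\,dm\le C\|F\|_*,\qquad m(\{|F|>s\})\le s^{-q_\mu}\|F\|_*^{q_\mu}\quad\forall s>0 .
\end{equation}

\section{The linear problem}

\subsection{Green kernel and Martin kernel}
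For $y\in\Omega$, the distribution $-L_\mu G_\mu(\cdot,y)$ is the Dirac mass at $y$. For $z\in\partial\Omega$, we have $L_\mu K_\mu(\cdot,z)=0$ in $\Omega$. The following bounds come from \cite{FMT,GkV,MaNg} and are recorded in \cite[(2.3), (2.4)]{GkNg}: for distinct $x,y\in\Omega$ and $z\in\partial\Omega$,
\begin{align}
G_\mu(x,y)&\approx\min\big\{|x-y|^{2-N},\ \delta(x)^\alpha\delta(y)^\alpha|x-y|^{2-N-2\alpha}\big\},\label{Gest}\\
K_\mu(x,z)&\approx\delta(x)^\alpha|x-z|^{2-N-2\alpha}.\label{Kest}
\end{align}
Because $\Omega$ is bounded, they imply
\begin{equation}\label{lower}
G_\mu(x,y)\ge c\,\delta(x)^\alpha\delta(y)^\alpha,\qquad K_\mu(x,z)\ge c\,\delta(x)^\alpha .
\end{equation}

\subsection{Representation formulas}

\begin{proposition}[{\cite[Propositions 2.10 and 2.13]{GkNg}}]\label{rep}\leavevmode

{\rm(i)} If $0\le w\in L^1_{\loc}(\Omega)$ and $-L_\mu w\ge0$ in the sense of distributions, then $w=\GG[\tau]+\KK[\sigma]$ for some $\tau\in\MM^+(\Omega,\delta^\alpha)$ and $\sigma\in\MM^+(\partial\Omega)$.

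{\rm(ii)} For $\tau\in\MM(\Omega,\delta^\alpha)$ and $\nu\in\MM(\partial\Omega)$, the function $v=\GG[\tau]+\KK[\nu]$ is the unique element of $L^1(m)$ such that
\[
-\int_\Omega vL_\mu\zeta\,dx=\int_\Omega\zeta\,d\tau-\int_\Omega\KK[\nu]L_\mu\zeta\,dx\qquad\forall\zeta\in\mathbf X_\mu(\Omega).
\]
\end{proposition}

By (ii), a function $u\in W^{1,1}_{\loc}(\Omega)$ is a weak solution of \eqref{BP} if and only if $g(|\nabla u|)\in L^1(m)$ and \eqref{uGK} holds. From now on we use only this formulation.

\subsection{Local facts}
We need four classical interior results.

\smallskip
(F1) If $h>0$ and $L_\mu h=0$ in $B_\rho(x)\subset\Omega$, then $|\nabla h(x)|\le Ch(x)/\rho$. Since $\mu\delta^{-2}\le\rho^{-2}$ in $B_{\rho/2}(x)$, this follows by scaling from the interior gradient estimate and Harnack's inequality \cite[Theorems 3.9 and 8.20]{GT}.

\smallskip
(F2) If $v\in W^{1,1}_{\loc}(\Omega)$, then $v_+\in W^{1,1}_{\loc}(\Omega)$, $\nabla v_+=\chi_{\{v>0\}}\nabla v$, and $\nabla v=0$ a.e.\ on $\{v=0\}$; see \cite[Lemmas 7.6 and 7.7]{GT}.

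\smallskip
(F3) If $v,\Delta v\in L^1_{\loc}(\Omega)$, then $\Delta v_+\ge\chi_{\{v>0\}}\Delta v$ in the sense of distributions. This is Kato's inequality \cite{Kato}; see also \cite[Proposition 5.7]{Po}. Adding $\mu\delta^{-2}v_+$ to both sides gives $L_\mu v_+\ge\chi_{\{v>0\}}L_\mu v$.

\smallskip
(F4) If $v_n$, $\nabla v_n$ and $\Delta v_n$ are bounded in $L^1_{\loc}(\Omega)$, then a subsequence of $\{v_n\}$ converges in $W^{1,1}_{\loc}(\Omega)$. Indeed, for $\eta\in C_c^\infty(\Omega)$ the functions $\Delta(\eta v_n)$ are bounded in $L^1$ and supported in a fixed compact set. Both $\eta v_n$ and $\nabla(\eta v_n)$ are convolutions of $\Delta(\eta v_n)$ with fixed locally integrable kernels, so they are relatively compact in $L^1(\Omega)$ by \cite[Corollary 4.28]{Br}. A diagonal argument concludes.

\section{Estimates of the gradient}

The first lemma uses $\alpha<1$, and the second uses $\alpha\ge\frac12$.

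\begin{lemma}\label{riesz}
For every $y\in\overline\Omega$ and every Borel set $E\subset\Omega$,
\[
\int_E|x-y|^{1-N}dx\le C\,m(E)^{\frac1{N+\alpha}} .
\]
\end{lemma}

\begin{proof}
As $\Omega$ is a bounded Lipschitz domain, $|\{x\in\Omega\cap B_r(y):\delta(x)<t\}|\le Cr^{N-1}\min\{t,r\}$ for all $r,t>0$. Multiplying by $\alpha t^{-1-\alpha}$ and integrating over $t>0$, we get
\[
\int_{\Omega\cap B_r(y)}\delta^{-\alpha}dx\le Cr^{N-\alpha}.
\]
We may assume $m(E)>0$. Put $\rho:=m(E)^{\frac1{N+\alpha}}$. Summation over dyadic annuli gives
\[
\int_{\Omega\setminus B_\rho(y)}\delta(x)^{-\alpha}|x-y|^{2-2N}dx\le C\sum_{k\ge0}(2^k\rho)^{2-N-\alpha}\le C\rho^{2-N-\alpha}.
\]
Integrating directly over $B_\rho(y)$ and using the Cauchy--Schwarz inequality on $E\setminus B_\rho(y)$, we find
\[
\int_E|x-y|^{1-N}dx\le C\rho+C\,m(E)^{\frac12}\rho^{\frac{2-N-\alpha}2}\le C\rho . \qedhere
\]
\end{proof}

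\begin{lemma}\label{grad}
Let $\tau\in\MM(\Omega,\delta^\alpha)$, $\nu\in\MM(\partial\Omega)$ and $v=\GG[\tau]+\KK[\nu]$. Then $v\in W^{1,1}_{\loc}(\Omega)$, $-L_\mu v=\tau$ in the sense of distributions, and
\[
\|v\|_*+\|\nabla v\|_*\le C(\|\tau\|+\|\nu\|).
\]
\end{lemma}

\begin{proof}
We first show that, for distinct $x,y\in\Omega$ and $z\in\partial\Omega$,
\begin{align}
\delta(x)^\alpha\big(G_\mu(x,y)+|\nabla_xG_\mu(x,y)|\big)&\le C\,\delta(y)^\alpha|x-y|^{1-N},\label{pG}\\
\delta(x)^\alpha\big(K_\mu(x,z)+|\nabla_xK_\mu(x,z)|\big)&\le C\,|x-z|^{1-N}.\label{pK}
\end{align}
Put $r:=|x-y|$ and $\rho:=\min\{\delta(x),r\}\le\diam\Omega$. By (F1), the left side of \eqref{pG} is at most $C\delta(x)^\alpha G_\mu(x,y)/\rho$. If $\delta(x)\ge2r$, then $\rho=r$ and $\delta(x)\le2\delta(y)$, so the first bound in \eqref{Gest} gives \eqref{pG}. If $\delta(x)<2r$, then $\rho\ge\delta(x)/2$, and the second bound in \eqref{Gest} gives
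\[
\frac{\delta(x)^\alpha G_\mu(x,y)}{\rho}\le C\Big(\frac{\delta(x)}r\Big)^{2\alpha-1}\delta(y)^\alpha r^{1-N}\le C\,\delta(y)^\alpha r^{1-N}.
\]
In the same way, (F1) with $\rho=\delta(x)$ and \eqref{Kest} bound the left side of \eqref{pK} by $C(\delta(x)/|x-z|)^{2\alpha-1}|x-z|^{1-N}$. Since $\delta(x)\le|x-z|$, this proves \eqref{pK}.

Each kernel is $C^1$ in $x$ away from its pole and, by these bounds, locally integrable together with its gradient. It therefore belongs to $W^{1,1}_{\loc}(\Omega)$. The same bounds justify Fubini's theorem against test functions. Hence $v\in W^{1,1}_{\loc}(\Omega)$, its gradient is obtained by differentiating under the integral signs, and $-L_\mu v=\tau$. Finally, let $\omega:=\delta^\alpha|\tau|+|\nu|$, a measure on $\overline\Omega$ of mass $\|\tau\|+\|\nu\|$. By \eqref{pG}, \eqref{pK} and Lemma \ref{riesz}, every Borel set $E\subset\Omega$ satisfies
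\[
\int_E(|v|+|\nabla v|)\,dm\le C\int_{\overline\Omega}\int_E|x-y|^{1-N}dx\,d\omega(y)\le C\,m(E)^{\frac1{N+\alpha}}\,\omega(\overline\Omega). \qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition A]
Put
\[
f_0:=f_+\chi_{\{v>0\}},\qquad U:=\GG[f_0]+\KK[\nu_+],\qquad w:=U-v_+ .
\]
By Lemma \ref{grad} and (F3), $v\in W^{1,1}_{\loc}(\Omega)$ and $-L_\mu v_+\le f_0$, that is, $-L_\mu w\ge0$. Moreover $w+\GG[f_+]\ge0$, because $v_+\le\GG[f_+]+\KK[\nu_+]$. We apply Proposition \ref{rep}(i) to $w+\GG[f_+]$ and subtract $\GG[f_+]$ again. This gives
\[
w=\GG[\tau]+\KK[\sigma]\qquad\text{with }\tau\in\MM(\Omega,\delta^\alpha),\ \sigma\in\MM^+(\partial\Omega).
\]
The measure $\tau=-L_\mu w$ is nonnegative too. Hence, by \eqref{lower},
\[
c\,(\|\tau\|+\|\sigma\|)\,\delta^\alpha\le w\le U .
\]
Integrating with respect to $m$, and using \eqref{weak} and Lemma \ref{grad} for $U$, we obtain
\[
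\|\tau\|+\|\sigma\|\le C\Big(\int_\Omega f_0\,dm+\|\nu_+\|\Big).
\]
Now \eqref{key} follows from Lemma \ref{grad} applied to $v_+=\GG[f_0-\tau]+\KK[\nu_+-\sigma]$.
\end{proof}

\section{Subcritical absorption}

\subsection{Existence}

\begin{proof}[\bf Proof of Theorem B]
For $0\le f\in L^1(m)$, define
\[
v_f:=\KK[\nu]-\GG[f],\qquad T(f):=g(|\nabla(v_f)_+|).
\]

\noindent\textbf{Step 1.} \emph{A bound independent of $f$.}
Since $(-f)_+=0$, Proposition A gives $\|\nabla(v_f)_+\|_*\le C\|\nu\|$. Let $E\subset\Omega$ be a Borel set and $j\ge0$ an integer. We split $E$ into the part where $|\nabla(v_f)_+|\le2^j$ and the parts where $2^k<|\nabla(v_f)_+|\le2^{k+1}$, $k\ge j$. By \eqref{weak},
\[
\int_ET(f)\,dm\le g(2^j)\,m(E)+C\|\nu\|^{q_\mu}\sum_{k\ge j}g(2^{k+1})2^{-kq_\mu}.
\]
The series converges by \eqref{g1} and the monotonicity of $g$. Thus the functions $T(f)$ are uniformly integrable with respect to $m$, and their norms in $L^1(m)$ are bounded by some number $R$. In particular, $T$ maps the nonempty closed convex set
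\[
\mathcal C:=\{f\in L^1(m):\ f\ge0,\ \|f\|_{L^1(m)}\le R\}
\]
into itself.

\medskip
\noindent\textbf{Step 2.} \emph{Compactness and continuity.}
Let $f_n\in\mathcal C$ and $v_n:=v_{f_n}$. By Lemma \ref{grad}, the functions $v_n$, $\nabla v_n$ and $\Delta v_n=f_n-\mu\delta^{-2}v_n$ are bounded in $L^1_{\loc}(\Omega)$. By (F4) there is $v\in W^{1,1}_{\loc}(\Omega)$ such that, along a subsequence, $v_n\to v$ and $\nabla v_n\to\nabla v$ a.e. Then $\nabla(v_n)_+\to\nabla v_+$ a.e.\ by (F2): this is clear on $\{v\ne0\}$, while on $\{v=0\}$ we have $|\nabla(v_n)_+|\le|\nabla v_n|\to|\nabla v|=0$. Step 1 and Vitali's theorem yield
\[
T(f_n)\to g(|\nabla v_+|)\quad\text{in }L^1(m)
\]
along this subsequence. Hence $T(\mathcal C)$ is relatively compact.

If in addition $f_n\to f$ in $L^1(m)$, then $v=v_f$ by Lemma \ref{grad}, so the limit above is $T(f)$. Since this reasoning applies to every subsequence of $\{f_n\}$, the map $T$ is continuous on $\mathcal C$.

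\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Schauder's theorem \cite[Corollary 11.2]{GT} provides $f\in\mathcal C$ with $T(f)=f$. Put $u:=v_f$, so that $f=g(|\nabla u_+|)$. As $g(0)=0$, the function $f$ vanishes on $\{u<0\}$. The right side of \eqref{key} is therefore zero for the function $-u=\GG[f]+\KK[-\nu]$, and so $u\ge0$. Consequently $g(|\nabla u|)=f\in L^1(m)$ and \eqref{uGK} holds. Thus $u$ is a nonnegative weak solution of \eqref{BP}.
\end{proof}

\subsection{Comparison principle}

\begin{proof}[\bf Proof of Theorem C]
By \eqref{uGK} and Lemma \ref{grad}, $\|\nabla u_i\|_*<\infty$ for $i=1,2$. The set of $\eps\in[0,1]$ for which $\eps u_1\le u_2$ is closed and contains $0$. Let $\eps_*$ be its largest element, and suppose that $\eps_*<1$. For $\eps\in(\eps_*,1]$, put
\[
E_\eps:=\{\eps u_1>u_2\}\cap\{\eps|\nabla u_1|<|\nabla u_2|\}.
\]

\noindent\textbf{Step 1.} \emph{We have $m(E_\eps)\to0$ as $\eps\downarrow\eps_*$.}
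A point at which $\eps_*u_1<u_2$ lies outside $E_\eps$ once $\eps$ is close to $\eps_*$. At almost every other point $\eps_*u_1=u_2$, and hence $|\nabla u_2|=\eps_*|\nabla u_1|$ by (F2). Such a point lies in none of the sets $E_\eps$. So $\chi_{E_\eps}\to0$ a.e., and the claim follows by dominated convergence.

\medskip
\noindent\textbf{Step 2.} \emph{Estimate of $(\eps u_1-u_2)_+$.}
By \eqref{uGK},
\[
v:=\eps u_1-u_2=\GG[f]+\KK[\eps\nu_1-\nu_2],\qquad f:=g(|\nabla u_2|)-\eps g(|\nabla u_1|).
\]
Here $\eps\nu_1-\nu_2\le0$, and $f\le g(|\nabla u_2|)-g(\eps|\nabla u_1|)$ by \eqref{g3}. Since $g$ is nondecreasing, $f\le0$ on $\{v>0\}\setminus E_\eps$. On $E_\eps$, condition \eqref{g2p} and the triangle inequality give $f\le\ell(|\nabla u_2|)|\nabla v_+|$. Split $\Omega$ into the sets
\[
A_0:=\{|\nabla u_2|\le1\},\qquad A_k:=\{2^{k-1}<|\nabla u_2|\le2^k\},\quad k\ge1 .
\]
Proposition A and the definition of $\|\cdot\|_*$ now give
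\begin{equation}\label{absorb}
\|v_+\|_*+\|\nabla v_+\|_*\le C\sum_{k\ge0}\ell(2^k)\int_{E_\eps\cap A_k}|\nabla v_+|\,dm\le C\theta_\eps\|\nabla v_+\|_*,
\end{equation}
where
\[
\theta_\eps:=\sum_{k\ge0}\ell(2^k)\,m(E_\eps\cap A_k)^{\frac1{N+\alpha}} .
\]

\noindent\textbf{Step 3.} \emph{Conclusion.}
Each term of this series tends to $0$ as $\eps\downarrow\eps_*$, by Step 1. By \eqref{weak} and the identity $\frac{q_\mu}{N+\alpha}=q_\mu-1$, the term of index $k\ge1$ is at most
\[
C\|\nabla u_2\|_*^{q_\mu-1}\,\ell(2^k)\,2^{-k(q_\mu-1)} .
\]
These bounds are summable by \eqref{g2p} and the monotonicity of $\ell$. Hence $\theta_\eps\to0$, and we may choose $\eps>\eps_*$ with $C\theta_\eps\le1$ in \eqref{absorb}. Since $\|\nabla v_+\|_*$ is finite, we obtain $v_+=0$. Thus $\eps u_1\le u_2$, contrary to the maximality of $\eps_*$. Therefore $\eps_*=1$, that is, $u_1\le u_2$.

Taking $\nu_1=\nu_2$ gives uniqueness. Existence follows from Theorem B, because \eqref{g2p} yields $g(t)\le t\ell(t)$ and hence \eqref{g1}.
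\end{proof}

\begin{remark}\label{convex}
Let $g$ be convex and satisfy \eqref{g1}. Then \eqref{g3} holds because $g(0)=0$. Moreover, for $0\le s<t$,
\[
\frac{g(t)-g(s)}{t-s}\le\frac{g(2t)-g(t)}{t}\le\frac{g(2t)}t=:\ell(t).
\]
With $\ell(0):=0$, the function $\ell$ is nondecreasing, and the integral in \eqref{g2p} is finite by \eqref{g1}. For convex $g$, condition \eqref{g1} alone therefore gives existence, uniqueness and monotone dependence on $\nu$. This includes nonlinearities that grow like $t^{q_\mu}(\ln t)^{-2}$, for which \eqref{g2} fails.
\end{remark}

\end{document}
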